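\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmAp}{Theorem A$'$}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{CorC}{Corollary C}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{{\mathbf R}}
\newcommand{\K}{{\mathbf K}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\KN}{\mathbin{\bigcirc\mspace{-15mu}\wedge\mspace{3mu}}}
\newcommand{\para}[1]{\par\medskip\noindent{\bf #1}}

\begin{document}
\title{Prescribing the Weyl functional near the Yamabe invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Akutagawa, Botvinnik, Kobayashi and Seshadri showed that every compact
manifold of dimension $n\geq4$ has conformal classes with almost maximal
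Yamabe constant and with large, almost prescribed, $L^{n/2}$-norm of the
Weyl curvature. We give a short elementary proof of their theorem. It uses
no gluing: we shear a given metric by a sine wave in one coordinate chart.
The argument prescribes the norm of the Weyl curvature exactly, and it
applies to every conformal class.
\end{abstract}

\section{Introduction: results and examples}\label{int}

\para{\ref{int}.1. The Yamabe constant.}
Throughout, $M$ is a closed smooth manifold of dimension $n\geq4$, and
${\mathcal C}(M)$ is its set of conformal classes. For a metric $g$ with
scalar curvature $R_g$ and volume element $d\sigma_g$, put
$$
E_g(u):=\int_M\Big(\frac{4(n-1)}{n-2}|du|_g^2+R_gu^2\Big)d\sigma_g .
$$
When $u>0$, this is the total scalar curvature of $u^{\frac{4}{n-2}}g$.
The \emph{Yamabe constant} of $C=[g]$ is the infimum of the total scalar
curvature over the unit-volume metrics in $C$, that is,
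\begin{equation}\label{Y}
Y_C(M)=\inf\Big\{E_g(u)\ \Big|\ 0<u\in C^\infty(M),\
\int_Mu^{\frac{2n}{n-2}}d\sigma_g=1\Big\}.
\end{equation}
The \emph{Yamabe invariant} is the finite number $Y(M):=\sup_CY_C(M)$.

\para{\ref{int}.2. The Weyl constant.}
We regard the Weyl curvature $W_g$ as a $(0,4)$-tensor, with the full
tensor norm $|W_g|_g$. The \emph{Weyl constant} of $C=[g]$ is the
conformally invariant integral
$$
W_C(M):=\int_M|W_g|_g^{\frac n2}d\sigma_g ;
$$
see \cite{K1} for its basic properties. As in \cite{ABKS}, a
\emph{Yamabe sequence} is a sequence $\{C_i\}$ with $Y_{C_i}(M)\to Y(M)$,
and
$$
\omega(M):=\inf\Big\{\liminf_{i\to\infty}W_{C_i}(M)\ \Big|\
\{C_i\}\mbox{ is a Yamabe sequence}\Big\}\in[0,\infty].
$$

\para{\ref{int}.3. General results.}
The main theorem of Akutagawa, Botvinnik, Kobayashi and Seshadri
\cite[Theorem A]{ABKS} is the following statement, with
$\kappa\leq W_C(M)\leq\kappa+\varepsilon$ in place of the equality.

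\begin{ThmA}
Given $\varepsilon>0$ and $\kappa>\omega(M)$, one can find
$C\in{\mathcal C}(M)$ with
$$
Y_C(M)\geq Y(M)-\varepsilon,\qquad W_C(M)=\kappa .
$$
\end{ThmA}

Its companion \cite[Theorem A$'$]{ABKS} has content even if
$\omega(M)=\infty$.

\begin{ThmAp}
Given $\varepsilon>0$ and $\kappa>0$, one can find $C\in{\mathcal C}(M)$
with
$$
Y_C(M)\geq Y(M)-\varepsilon,\qquad W_C(M)\geq\kappa .
$$
\end{ThmAp}

We derive both from a statement about an arbitrary conformal class.

\begin{ThmB}
Let $C\in{\mathcal C}(M)$, $\kappa>W_C(M)$ and $\varepsilon>0$. Then some
$\tilde C\in{\mathcal C}(M)$ satisfies
$$
|Y_{\tilde C}(M)-Y_C(M)|\leq\varepsilon,\qquad W_{\tilde C}(M)=\kappa .
$$
\end{ThmB}

Let $\K(M)\subset\R^2$ be the set of all pairs $(Y_C(M),W_C(M))$. Part (ii)
below is \cite[Corollary B]{ABKS}, the form in which Theorem A is applied
there to complex surfaces.

\begin{CorC}
{\rm (i)} If $(y,w)\in\overline{\K(M)}$ and $w'>w$, then
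$(y,w')\in\overline{\K(M)}$.

\noindent
{\rm (ii)} The point $(Y(M),w)$ lies in $\overline{\K(M)}$ if and only if
$w\geq\omega(M)$.
\end{CorC}

\para{\ref{int}.4. Examples.}
These are illustrations and are not used in the proofs.

\para{Example 1.}
On the torus $T^n$, take a periodic function $\varphi=\varphi(x^1)$ and
declare the coframe $dx^1,\ dx^2+\varphi\,dx^3,\ dx^3,\ldots,dx^n$ to be
orthonormal. The volume element does not depend on $\varphi$, and in this
coframe
$$
R=-\frac12(\varphi')^2,\qquad W_{1213}=-\frac{n-3}{2(n-2)}\,\varphi''.
$$
If $\varphi'$ is small and $\varphi''$ is large, the scalar curvature is
small and the Weyl curvature is large. Our proof repeats this in a chart of
an arbitrary manifold.

\para{Example 2.}
For the round class on $S^n$, Theorem B gives classes with any prescribed
Weyl constant $\kappa>0$ and with $Y_C(S^n)\geq Y(S^n)-\varepsilon$. One
cannot take $\varepsilon=0$: by the solution of the Yamabe problem
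\cite{Schoen}, $Y_C(S^n)=Y(S^n)$ forces $C$ to be round up to a
diffeomorphism.

\para{\ref{int}.5. Earlier work.}
The only earlier proof of Theorem A that we know is the one in \cite{ABKS}.
It first treats $S^n$, by deforming a long piece of the cylinder
$S^{n-1}\times\R$ and proving a continuity theorem for Yamabe constants of
noncompact manifolds. It then makes a class on $M$ conformally flat near a
point, controlling both constants. Finally it forms $M\#S^n$ and applies
Kobayashi's connected sum estimate \cite{K2}.

We need none of these three steps. Our inputs are (\ref{Y}), the coordinate
formula for the curvature tensor, and calculus. Two elementary ingredients
are shared with \cite{ABKS}. One is the intermediate value theorem. The
other is the continuity of the Yamabe constant on a closed manifold, due to
B\'erard Bergery (see \cite[Chapter 4]{Besse}, \cite[Fact 1.4]{K2}). We need
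only an easy case of it, proved in Lemma \ref{cont}.

Oscillating perturbations are an old device, going back to Nash \cite{Nash}
and, in relativity, to Choquet-Bruhat \cite{CB}. The constructions closest
to ours are those of Aliouane--Rifford--Theilli\`ere \cite{ART}, Wan
\cite{Wan} and Touati--Wan \cite{TW}. They lower the scalar curvature by a
transverse trace-free wave of frequency $m$ and amplitude $m^{-1}$, together
with correction terms; the resulting large Ricci curvature is exploited in
\cite{TW}. We use the same kind of wave with amplitude $m^{-2}$. At this
size only the linear term of the curvature survives, and no correction is
needed. Local deformations of another type were used by Aubin to produce
nonvanishing Weyl curvature, see \cite{Aubin,CDM}.

\para{\ref{int}.6. The plan of the paper.}
Section \ref{red} reduces all the statements to Theorem B. Section
\ref{shear} contains the construction and two lemmas, and Section \ref{end}
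proves Theorem B.

\section{Proofs of Theorems A, A$'$ and Corollary C}\label{red}

In this section we assume Theorem B.

\para{\ref{red}.1. Proof of Theorems A and A$'$.}
If $\kappa>\omega(M)$, some Yamabe sequence has
$\liminf W_{C_i}(M)<\kappa$. One of its terms therefore satisfies
$W_{C_i}(M)<\kappa$ and $Y_{C_i}(M)\geq Y(M)-\varepsilon/2$. Theorem B,
applied to $C_i$, $\kappa$ and $\varepsilon/2$, gives Theorem A.

For Theorem A$'$, take any $C_0$ with $Y_{C_0}(M)\geq Y(M)-\varepsilon/2$,
and apply Theorem B to $C_0$, $\kappa+W_{C_0}(M)$ and $\varepsilon/2$. \qed

\para{\ref{red}.2. Proof of Corollary C.}
Suppose that $(Y_{C_i}(M),W_{C_i}(M))\to(y,w)$ and $w'>w$. For large $i$,
Theorem B applies to $C_i$, $w'$ and $1/i$, which proves (i). If $y=Y(M)$,
then $\{C_i\}$ is a Yamabe sequence, so $w\geq\omega(M)$. Conversely,
Theorem A puts $(Y(M),w)$ in the closed set $\overline{\K(M)}$ for all
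$w>\omega(M)$, hence for all $w\geq\omega(M)$. \qed

\section{The shear}\label{shear}

Fix a metric $g$ on $M$ with $\Vol_g(M)=1$.

\para{\ref{shear}.1. Continuity of the Yamabe constant.}
All our metrics will have the volume element of $g$, so the following case
is enough.

\begin{Lemma}\label{cont}
Let $g_m$ be metrics with $d\sigma_{g_m}=d\sigma_g$. If $g_m\to g$ and
$R_{g_m}\to R_g$ uniformly, then $Y_{[g_m]}(M)\to Y_{[g]}(M)$.
\end{Lemma}

\begin{proof}
These metrics have the same admissible functions $u$ in (\ref{Y}), and
$\int_Mu^2d\sigma_g\leq1$ for each such $u$ by H\"older's inequality. Let
$\Lambda$ bound $|R_g|$ and all $|R_{g_m}|$, and fix $0<\delta<1$. Let
$(h,h')$ be either $(g,g_m)$ or $(g_m,g)$. For large $m$ and all $u$,
$$
|du|^2_{h'}\geq(1-\delta)|du|^2_h,\qquad
R_{h'}\geq R_h-\delta\geq(1-\delta)R_h-\delta(1+\Lambda).
$$
Hence $E_{h'}(u)\geq(1-\delta)E_h(u)-\delta(1+\Lambda)$ for admissible $u$.
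Taking infima and using $Y_{[h]}(M)\leq E_h(1)\leq\Lambda$, we get
$Y_{[h']}(M)\geq Y_{[h]}(M)-\delta(1+2\Lambda)$. Since $\delta$ is
arbitrary, the lemma follows.
\end{proof}

\para{\ref{shear}.2. The sheared metrics.}
Choose a chart $(U;x^1,\ldots,x^n)$ and a smooth function $\eta\geq0$,
compactly supported in $U$, with $\int_M\eta\,d\sigma_g=1$. The
Gram--Schmidt process gives a $g$-orthonormal coframe
$\theta^1,\ldots,\theta^n$ on $U$ with $\theta^1=dx^1/|dx^1|_g$. For an
integer $m\geq1$ and a real number $t\geq0$, put
$$
s:=t\,\eta\sin(mx^1),\qquad \varphi:=\frac{2s}{m^2|dx^1|_g^2},
$$
and define
\begin{equation}\label{def}
g_{m,t}:=(\theta^1)^2+(\theta^2+\varphi\,\theta^3)^2+(\theta^3)^2+\cdots
+(\theta^n)^2
\end{equation}
on $U$, and $g_{m,t}:=g$ elsewhere. The change of coframe has determinant
$1$. Thus $g_{m,t}$ is a smooth metric with volume element $d\sigma_g$. It
depends smoothly on $t$, and $g_{m,0}=g$.

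\begin{Lemma}\label{curv}
For each $T>0$ there is a constant $K$ such that, for all $m\geq1$ and
$0\leq t\leq T$, the metric $\tilde g=g_{m,t}$ satisfies on $M$
$$
|\tilde g-g|_g+|R_{\tilde g}-R_g|\leq\frac Km,\qquad
|W_{\tilde g}|_{\tilde g}\geq\frac{|s|}{2}-|W_g|_g-\frac Km .
$$
\end{Lemma}

\begin{proof}
It suffices to work on the compact support of $\eta$. All error terms below
are uniform on this set and in $t\in[0,T]$. Put
$$
S:=\theta^1\otimes\theta^1,\qquad
A:=\theta^2\otimes\theta^3+\theta^3\otimes\theta^2,
$$
so that $\tilde g=g+\varphi A+\varphi^2\,\theta^3\otimes\theta^3$. In the
coordinates $x^i$ we have $\varphi=O(m^{-2})$,
$\partial_p\varphi=O(m^{-1})$ and
$\partial_p\partial_q\varphi=-2sS_{pq}+O(m^{-1})$. Therefore
\begin{equation}\label{jet}
\begin{gathered}
\tilde g_{ij}=g_{ij}+O(m^{-1}),\qquad
\partial_p\tilde g_{ij}=\partial_pg_{ij}+O(m^{-1}),\\
\partial_p\partial_q\tilde g_{ij}
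=\partial_p\partial_qg_{ij}-2sS_{pq}A_{ij}+O(m^{-1}).
\end{gathered}
\end{equation}

For symmetric $2$-tensors $P$ and $Q$, write
$$
(P\KN Q)_{ijk\ell}:=P_{ik}Q_{j\ell}+P_{j\ell}Q_{ik}
-P_{i\ell}Q_{jk}-P_{jk}Q_{i\ell}.
$$
The curvature tensors of any metric $g$ are given by
\begin{gather*}
\Rm_{ijk\ell}=-\tfrac12\big(\partial_i\partial_kg_{j\ell}
+\partial_j\partial_\ell g_{ik}-\partial_i\partial_\ell g_{jk}
-\partial_j\partial_kg_{i\ell}\big)+F_{ijk\ell}(g,\partial g),\\
\Ric_{j\ell}=g^{ik}\Rm_{ijk\ell},\qquad
W=\Rm-\frac{1}{n-2}\,g\KN\Big(\Ric-\frac{R}{2(n-1)}\,g\Big),
\end{gather*}
where $F$ is a universal smooth function of the metric and its first
derivatives. So (\ref{jet}) yields
$$
\Rm_{\tilde g}=\Rm_g+s\,S\KN A+O(m^{-1}).
$$
In particular $\Rm_{\tilde g}$ is uniformly bounded. We may therefore form
its contractions, their products with the metric, and their norms using $g$
in place of $\tilde g$, at a cost of $O(m^{-1})$. Since $\tr_gS=1$,
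$\tr_gA=0$ and $g^{ik}S_{i\ell}A_{jk}=0$, we find in turn
\begin{align*}
\Ric_{\tilde g}&=\Ric_g+sA+O(m^{-1}),\\
R_{\tilde g}&=R_g+O(m^{-1}),\\
W_{\tilde g}&=W_g+s\Big(S-\frac{g}{n-2}\Big)\KN A+O(m^{-1}).
\end{align*}
Let $e_1,\ldots,e_n$ be the frame dual to $\theta^1,\ldots,\theta^n$. On
$(e_1,e_2,e_1,e_3)$ the tensor $(S-\frac{g}{n-2})\KN A$ takes the value
$1-\frac1{n-2}$. As $n\geq4$, its $g$-norm is at least $\frac12$. The
triangle inequality now gives the bound on $|W_{\tilde g}|_{\tilde g}$.
\end{proof}

\section{Proof of Theorem B}\label{end}

Take $g\in C$ of volume $1$, and set $T:=8\kappa^{2/n}$. For the metrics
(\ref{def}), the function
$$
w_m(t):=W_{[g_{m,t}]}(M),\qquad 0\leq t\leq T,
$$
is continuous, and $w_m(0)=W_C(M)<\kappa$. H\"older's inequality, Lemma
\ref{curv} and $|\sin|\geq\sin^2$ give
\begin{align*}
w_m(T)^{2/n}&\geq\int_M|W_{g_{m,T}}|_{g_{m,T}}\,d\sigma_g\\
&\geq\frac T2\int_U\eta\sin^2(mx^1)\,d\sigma_g-W_C(M)^{2/n}-\frac Km .
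\end{align*}
Since $\sin^2(mx^1)=\frac12-\frac12\cos(2mx^1)$, the last integral tends to
$\frac12$ by the Riemann--Lebesgue lemma. The right-hand side thus tends to
$$
2\kappa^{2/n}-W_C(M)^{2/n}>\kappa^{2/n}.
$$
For every large $m$ we then have $w_m(0)<\kappa<w_m(T)$, and so
$w_m(t_m)=\kappa$ for some $t_m\in(0,T)$.

The metrics $g_m:=g_{m,t_m}$ have volume element $d\sigma_g$. By Lemma
\ref{curv}, $g_m\to g$ and $R_{g_m}\to R_g$ uniformly, so
$Y_{[g_m]}(M)\to Y_C(M)$ by Lemma \ref{cont}. For large $m$ the class
$\tilde C:=[g_m]$ has both required properties. \qed

\begin{Remark}
The chart $U$ can be placed in any given nonempty open set, and $g_m=g$
outside $U$. By (\ref{jet}), the metrics $g_m$ converge to $g$ in $C^1$ and
have uniformly bounded curvature.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{ABKS} K. Akutagawa, B. Botvinnik, O. Kobayashi, H. Seshadri,
\emph{The Weyl functional near the Yamabe invariant}, J. Geom. Anal.
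{\bf 13} (2003), 1--20; arXiv:math/0201153.

\bibitem{ART} F. Aliouane, L. Rifford, M. Theilli\`ere, \emph{Almost
prescribing scalar curvature by mixed convex integration},
arXiv:2505.08384.

\bibitem{Aubin} T. Aubin, \emph{M\'etriques riemanniennes et courbure},
J. Differential Geom. {\bf 4} (1970), 383--424.

\bibitem{Besse} A. L. Besse, \emph{Einstein Manifolds}, Springer, 1987.

\bibitem{CDM} G. Catino, D. Dameno, P. Mastrolia, \emph{Some canonical
metrics via Aubin's local deformations}, arXiv:2206.11016.

\bibitem{CB} Y. Choquet-Bruhat, \emph{Construction de solutions radiatives
approch\'ees des \'equations d'Einstein}, Comm. Math. Phys. {\bf 12}
(1969), 16--35.

\bibitem{K1} O. Kobayashi, \emph{On a conformally invariant functional of
the space of Riemannian metrics}, J. Math. Soc. Japan {\bf 37} (1985),
373--389.

\bibitem{K2} O. Kobayashi, \emph{Scalar curvature of a metric with unit
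volume}, Math. Ann. {\bf 279} (1987), 253--265.

\bibitem{Nash} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math.
{\bf 60} (1954), 383--396.

\bibitem{Schoen} R. Schoen, \emph{Conformal deformation of a Riemannian
metric to constant scalar curvature}, J. Differential Geom. {\bf 20}
(1984), 479--495.

\bibitem{TW} A. Touati, J. Wan, \emph{Local flexibility of scalar curvature
and applications}, arXiv:2612.39359.

\bibitem{Wan} J. Wan, \emph{Scalar curvature flexibility in the Riemannian
Burnett compactness class}, arXiv:2608.08707.

\end{thebibliography}
\end{document}
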